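\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Gmet}{\Gamma_{\mathrm{met}}}
\newcommand{\Lie}{\operatorname{Lie}}

\begin{document}

\title[Ribbon Graphs and Strebel Differentials over $\Qb$]
{Metric Ribbon Graphs whose Strebel Differentials are Defined over $\Qb$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{section}{-1}

\begin{abstract}
By a theorem of Mulase and Penkava, a metric ribbon graph with
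commensurable edge lengths determines a curve and a Strebel differential
defined over $\Qb$. In this article their sufficient condition is replaced
by a necessary and sufficient one, valid for all graphs and all real edge
lengths. For rational perimeters, the condition is that the edges split into
half-edges of lengths $\theta$ such that every corner has rational length
and every $e^{2\pi i\theta}$ is algebraic. For a trivalent graph this forces
all edge lengths to be rational. It is also shown that the denominators of
rational edge lengths are bounded in terms of the reduction of the pointed
curve at a single odd prime. A question of Mulase and Penkava about the
pointed curve alone is answered for graphs with fewer vertices than faces,
and is reduced in general to the period conjecture.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sect: intro}

In this article we determine which metric ribbon graphs give rise to a
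Strebel differential defined over the field $\Qb\subset\C$ of algebraic
numbers.

A metric ribbon graph determines a compact Riemann surface $C$ and a Strebel
differential $q$ on it. The zeros of $q$ are vertices of the graph, and each
face contains one double pole. Let us call the graph \emph{arithmetic} if
$C$, with the vertices and the poles marked, is defined over $\Qb$. Mulase
and Penkava \cite[Theorem 6.5, Corollary 6.6]{MP98} proved that a graph with
commensurable edge lengths is arithmetic, by constructing a Belyi map from
it, and they noted that this is not a characterization. In \cite{MP02} they
found arithmetic graphs with integer perimeters and a transcendental edge
length, and Tynan \cite{Tynan} found some in which every length is
transcendental. The paper \cite{MP02} ends by asking whether algebraic
irrational lengths prevent the curve, with only the poles marked, from being
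defined over $\Qb$. We know of no general necessary condition in the
literature.

Our main result, Theorem~\ref{thm: main}, is a necessary and sufficient
condition for a graph to be arithmetic, with no hypothesis on the graph or
on its lengths. When the perimeters are rational, it takes an elementary
form. \emph{The graph is arithmetic if and only if one can assign real
numbers $\theta_h$ to the half-edges so that the two halves of each edge add
up to its length, the two half-edges at each corner add up to a rational
number, and every $e^{2\pi i\theta_h}$ is algebraic.} Thus the sufficient
condition of \cite{MP98} is necessary when the perimeters are commensurable
and all vertices have odd degree. This includes all trivalent graphs, which
fill a dense open subset of the moduli space. When the perimeters are
incommensurable, the lengths must be a linear combination, with algebraic
coefficients, of vectors of the above kind that are also period vectors of
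differentials. An example shows that the last requirement cannot be omitted.

The proof does not assume that the lengths are algebraic. It uses only that
they are real, which is a linear relation between the periods of a curve and
those of its complex conjugate. This idea is not new. Scholl \cite{Scholl},
using a theorem of Waldschmidt, proved that a differential of the third kind
over $\Qb$ with integer residues and imaginary periods has a torsion residue
divisor. Bertrand \cite{Bertrand} and Bost and K\"unnemann \cite{BK} proved
the corresponding statement for unitary connections on line bundles. We
extend Scholl's theorem to arbitrary algebraic residues and apply it to a
double covering of $C$. Klingler and Lerer \cite{KL} have characterized the
holomorphic abelian differentials over $\Qb$ whose period ratios are
algebraic, also by means of the analytic subgroup theorem.

Our second result, Theorem~\ref{thm: denominators}, shows how rare the
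rational case is. For integer perimeters $a_1,\dots,a_n$ in genus $g$, the
common denominator of rational edge lengths is at most a constant times
$(1+t+\log\sum a_i)^{4g-3+n}$, where $t$ measures the degeneration of the
pointed curve at one odd prime. The closest work we know concerns plane
trees. Pakovich \cite{Pakovich} related them to torsion points of
hyperelliptic Jacobians, and Zapponi \cite{Zapponi} described the bad
reduction in the case of three branches.

We do not settle the question of \cite{MP02} completely. For rational
perimeters we answer it affirmatively when the zeros of $q$ are marked along
with the poles, and in its original form when the graph has fewer vertices
than faces. In the remaining cases we prove only that it follows from the
period conjecture of Grothendieck and Andr\'e.

In Section~\ref{sect: graphs} we define the two kinds of edge vectors that
appear in the main theorem. Section~\ref{sect: periods} contains the results
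on differentials of the third kind. With these, the main theorem is proved
in Section~\ref{sect: main}. The denominators are bounded in
Section~\ref{sect: denominators}, and the question of \cite{MP02} is treated
in Section~\ref{sect: pointed}.

\section{Metric ribbon graphs and their double coverings}
\label{sect: graphs}

Let $\Gamma$ be a connected ribbon graph with edge set $\E\ne\emptyset$ and
$n$ boundary components, which we call \emph{faces}. Until the end of
Section~\ref{sect: main}, vertices of degree $1$ and $2$ are allowed. For a
half-edge $h$, we denote by $\bar h$ the other half of the same edge, and by
$h^+$ the next half-edge in the cyclic order at the same vertex. The pair
$(h,h^+)$ is a \emph{corner}.

A metric ribbon graph $\Gmet$ is given by a vector of lengths
$\ell\in\R_+^{\E}$. The \emph{perimeters} $a_1,\dots,a_n$ are the total
lengths of the boundaries of the faces. By \cite[Sections 5 and 6]{MP98},
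$\Gmet$ determines a compact Riemann surface $C\supset\Gamma$, points
$P_1,\dots,P_n$, one in each face, and a quadratic differential $q$. The
edges are horizontal leaves of $q$ of lengths $\ell_e$, and $q$ has order
$m-2$ at a vertex of degree $m$. Its only other zeros or poles are double
poles at the $P_i$. We put
$$
\varphi=-4\pi^2q,
$$
so that $\varphi=a_i^2(du/u)^2$ in a suitable coordinate $u$ at $P_i$.

\begin{Def}\label{def: arithmetic}
We say that $\Gmet$ is \emph{arithmetic} if $C$ has a model over $\Qb$ on
which all vertices and all $P_i$ are $\Qb$-rational points.
\end{Def}

This property is unchanged when all lengths are multiplied by a constant.
\emph{We therefore assume throughout that $a_1$ is rational.} If $\Gmet$ is
arithmetic, then $\varphi$ is defined over $\Qb$, because its divisor and
its leading coefficient at $P_1$ are. In particular every $a_i$ is then
algebraic.

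\begin{Def}\label{def: admissible}
A vector $x\in\R^{\E}$ is \emph{admissible} if there are real numbers
$\theta_h$, one for each half-edge, such that
\begin{equation}\label{eq: admissible}
x_e=\theta_h+\theta_{\bar h}\ \text{ for } e=\{h,\bar h\},\qquad
\theta_h+\theta_{h^+}\in\Q,\qquad e^{2\pi i\theta_h}\in\Qb .
\end{equation}
\end{Def}

The admissible vectors form a $\Q$-vector space that contains $\Q^{\E}$ and
does not depend on the metric. Modulo $\Q$, the numbers $\theta_h$ alternate
in sign around each vertex. They are therefore rational at every vertex of
odd degree.

Let $\varpi:\widehat C\to C$ be the smooth double covering on which $q$ has
a square root $\omega$, and let $\sigma$ be the covering involution, so that
$\sigma^*\omega=-\omega$. It is branched exactly at the vertices of odd
degree. If $q$ is already a square, then $\widehat C$ consists of two copies
of $C$. In either case we denote by $X$ a connected component of
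$\widehat C$, and we put
$$
\xi=2\pi i\,\omega,\qquad \xi^2=\varpi^*\varphi .
$$
The form $\xi$ has simple poles with residues $\pm a_i$ at the two points
over $P_i$, and no other poles. Its zeros lie over the vertices.

Let $\widehat\Gamma=\varpi^{-1}(\Gamma)$. We direct each edge of
$\widehat\Gamma$ so that $\omega$ is positive along it. The two lifts of an
edge $e=\{h,\bar h\}$ then run along $e$ in opposite directions. We write
$\hat e_h$ for the lift that starts along $h$, and $v_h$ for its initial
point.

\begin{prop}\label{prop: cover}
\begin{enumerate}
\item The involution $\sigma$ maps $\hat e_h$ onto $\hat e_{\bar h}$ with
the direction reversed. Thus $\hat e_h$ ends at $\sigma(v_{\bar h})$.
\item We have $v_{h^+}=\sigma(v_h)$. Moreover, $v_h=v_{h'}$ if and only if
$h'$ is reached from $h$ by an even number of steps $h\mapsto h^+$.
\item The complement of the poles of $\xi$ in $\widehat C$ deformation
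retracts onto $\widehat\Gamma$. In particular, $\widehat\Gamma\cap X$ is
connected and all periods of $\xi$ are purely imaginary.
\end{enumerate}
\end{prop}

\begin{proof}
The first statement follows from $\sigma^*\omega=-\omega$. A vertex of odd
degree has only one preimage, and any two of its half-edges are an even
number of steps apart, so (2) holds there. At a vertex of even degree $m$,
the graph consists of the rays $\arg w\in(2\pi/m)\Z$ in a local coordinate
$w$, and $\omega=\pm d(w^{m/2})$ on the two sheets. Since $w^{m/2}$ has
opposite signs on consecutive rays, (2) holds there as well. Finally, a face
minus its point $P_i$ is a half-infinite cylinder over which $\varpi$ is
unramified. This gives (3).
\end{proof}

Let $\eta$ be a meromorphic differential on $\widehat C$ with
$\sigma^*\eta=-\eta$, having at most simple poles at the poles of $\xi$ and
no other poles. By Proposition~\ref{prop: cover}(1), the number
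$$
x(\eta)_e=\int_{\hat e_h}\eta
$$
does not depend on the choice of the half $h$ of $e$. By (3), the vector
$x(\eta)$ determines all periods of $\eta$, and hence $\eta$ itself.

\begin{Def}\label{def: harmonic}
A vector $x\in\R^{\E}$ is \emph{harmonic} for $\Gmet$ if $x=x(\eta)$ for
such a differential $\eta$.
\end{Def}

The vector $\ell=x(\omega)$ is always harmonic.

\section{Differentials of the third kind with imaginary periods}
\label{sect: periods}

We need two theorems from transcendence theory.

\begin{thm}[W\"ustholz \cite{Wustholz}]\label{thm: Wustholz}
Let $G$ be a connected commutative algebraic group over $\Qb$, and let
$W\subset\Lie G$ be a $\Qb$-subspace. If $u\in W\otimes\C$ and
$\exp(u)\in G(\Qb)$, then there is a connected algebraic subgroup
$H\subset G$ over $\Qb$ with $\Lie H\subset W$ and $u\in\Lie H\otimes\C$.
\end{thm}

\begin{thm}[Baker {\cite[Theorem 2.1]{Baker}}]\label{thm: Baker}
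Logarithms of algebraic numbers that are linearly independent over $\Q$ are
linearly independent over $\Qb$.
\end{thm}

\begin{cor}\label{cor: Baker}
Let $\alpha_1,\dots,\alpha_r\in\Qb$ be linearly independent over $\Q$, and
let $\lambda_1,\dots,\lambda_r$ be logarithms of algebraic numbers. If
$\sum\alpha_k\lambda_k=0$, then every $\lambda_k$ is zero.
\end{cor}

\begin{proof}
Write $\lambda_k=\sum_jc_{kj}\mu_j$ with $c_{kj}\in\Q$, where the $\mu_j$
form a basis of the $\Q$-span of the $\lambda_k$. By
Theorem~\ref{thm: Baker}, $\sum_k\alpha_kc_{kj}=0$ for every $j$. Hence all
$c_{kj}$ vanish.
\end{proof}

The case $r=1$ of the next theorem is Scholl's \cite{Scholl}.

\begin{thm}\label{thm: logarithmic}
Let $X$ be a smooth projective connected curve over $\Qb$, and let $\xi\ne0$
be a differential on $X$, defined over $\Qb$, with at most simple poles.
Suppose that all periods of $\xi$ are purely imaginary. Let
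$\alpha_1,\dots,\alpha_r$ be a basis of the $\Q$-span of the residues. Then
there are a positive integer $M$ and functions $f_k\in\Qb(X)^*$, with no
zeros or poles outside the poles of $\xi$, such that
\begin{equation}\label{eq: logarithmic}
M\xi=\sum_{k=1}^r\alpha_k\frac{df_k}{f_k}.
\end{equation}
\end{thm}

\begin{proof}
Let $U$ be the complement of the poles, and let $G$ be the generalized
Jacobian for the reduced divisor $X\setminus U$ \cite[Chapter V]{Serre}. It
is an extension of the Jacobian $J$ of $X$ by a torus $T$. There is a
morphism $U\to G$ over $\Qb$ that identifies $H_1(U,\Z)$ with the kernel
$\Lambda$ of the exponential map of $G$, and under which $\xi$ is the
pull-back of an invariant form. Thus $\xi$ is a linear form on $\Lie G$,
defined over $\Qb$, with $\xi(\Lambda)\subset i\R$.

Let $\overline G$, $\overline J$, $\overline T$ and $\bar\xi$ be the complex
conjugates, which are again defined over $\Qb$. Let $u\mapsto\bar u$ be the
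conjugate-linear isomorphism between the complex Lie algebras of $G$ and
$\overline G$. On $G'=G\times\overline G$ consider the invariant form
$\xi'=(\xi,\bar\xi)$. For $\gamma\in\Lambda$ we have
$$
\exp(\gamma,\bar\gamma)=1,\qquad
\xi'(\gamma,\bar\gamma)=2\operatorname{Re}\xi(\gamma)=0.
$$
Apply Theorem~\ref{thm: Wustholz} to each element of a basis of $\Lambda$,
and add the resulting subgroups. We obtain a connected algebraic subgroup
$H\subset G'$ on which $\xi'$ vanishes, and whose complex Lie algebra
contains every $(\gamma,\bar\gamma)$.

The image of $\Lambda$ spans the complex Lie algebra of $J$ over $\R$. The
vectors $(u,\bar u)$, with $u$ in that Lie algebra, span the Lie algebra of
$J\times\overline J$ over $\C$. Therefore $H$ maps onto
$J\times\overline J$. It follows that $G'/H$ is a quotient of
$T\times\overline T$, and so is a torus. The form $\xi'$ descends to $G'/H$,
where it is a $\Qb$-linear combination of forms $d\chi/\chi$ with $\chi$ a
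character. Pulling back to $G\times\{1\}$ and then to $U$, we find
$$
\xi=\sum_jc_j\frac{dg_j}{g_j},\qquad c_j\in\Qb,\quad g_j\in\mathcal O(U)^*.
$$

Extend $\alpha_1,\dots,\alpha_r$ to a basis $\alpha_1,\dots,\alpha_s$ of a
$\Q$-subspace of $\Qb$ that contains all $c_j$. Collecting terms and
clearing denominators gives $M\xi=\sum_{k\le s}\alpha_k\,df_k/f_k$ with
$f_k\in\mathcal O(U)^*$. The residues of $\xi$ lie in the span of
$\alpha_1,\dots,\alpha_r$. Hence for $k>r$ the function $f_k$ has no zeros
or poles, and is constant.
\end{proof}

In the other direction, we need to know that a differential of the form
\eqref{eq: logarithmic} is rigid once the values of the $f_k$ at its zeros
are fixed. For $r=1$ this is the familiar descent of a covering of $\PP^1$
with algebraic branch points.

\begin{prop}\label{prop: rigidity}
Let $f_1,\dots,f_r$ be nonzero meromorphic functions on a compact connected
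Riemann surface $X$, and let $\alpha_1,\dots,\alpha_r\in\Qb$ be linearly
independent over $\Q$. Suppose that $\xi=\sum\alpha_k\,df_k/f_k$ is nonzero.
Let $Z\subset X$ be a finite set containing all zeros and no poles of $\xi$.
If $f_k(z)\in\Qb$ for all $k$ and all $z\in Z$, then $(X,\xi,Z)$ is
isomorphic to a triple defined over $\Qb$.
\end{prop}

\begin{proof}
By the independence of the $\alpha_k$, the poles of $\xi$ are exactly the
points at which some $f_k$ has a zero or a pole. All the data are defined
over a finitely generated $\Qb$-subalgebra of $\C$. After localizing it, we
obtain a smooth connected $\Qb$-variety $B$ and a smooth projective family
$\mathcal X\to B$ whose fiber over some $b_0\in B(\C)$ is $X$. The points of
$Z$ and the poles extend to disjoint sections. The $f_k$ extend to units
$F_k$ on the complement of the polar sections. We may assume that the closed
form
$$
\Xi=\sum_k\alpha_k\frac{dF_k}{F_k}
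$$
on the total space restricts to every fiber with the same orders along the
sections as $\xi$, and with no other zeros. Since $f_k(z)\in\Qb$, each $F_k$
is \emph{constant} along the section through $z\in Z$.

We claim that near every point of $\mathcal X(\C)$ there is a holomorphic
function $u$, restricting to a coordinate on each fiber, such that $\Xi$ is
$du$, $d(u^{m+1})$ or $c\,du/u$ with $c$ constant. Away from the sections,
take a primitive of $\Xi$. Near the section through $z\in Z$, where $\xi$
has order $m\ge0$, let $w$ be a fiber coordinate vanishing on the section.
The primitive $\sum\alpha_k\log(F_k/f_k(z))$ vanishes on the section, so it
is $w^{m+1}$ times a unit, and we take for $u$ its $(m+1)$st root. Near a
polar section we have $\Xi=c\,dw/w+d\psi$ with $c\neq0$ and $\psi$
holomorphic, and we take $u=we^{\psi/c}$.

Off the sections, the level sets of these functions $u$ are the leaves of
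$\ker\Xi$. They therefore fit together into a holomorphic foliation of
$\mathcal X(\C)$ that is transverse to the fibers and has the sections as
leaves. The fibers are compact. Following the leaves thus identifies all
fibers near $b_0$ biholomorphically, preserving the differential and the
sections. Since $B(\Qb)$ is dense in $B(\C)$, one of these fibers is defined
over $\Qb$.
\end{proof}

\section{Metric ribbon graphs defined over $\Qb$}\label{sect: main}

We can now characterize the arithmetic graphs.

\begin{thm}\label{thm: main}
Let $\Gmet$ be a metric ribbon graph with edge lengths $\ell$, scaled so
that $a_1$ is rational. Let $\alpha_1,\dots,\alpha_r$ be a basis of the
$\Q$-span of its perimeters. Then $\Gmet$ is arithmetic if and only if the
$\alpha_k$ are algebraic and
\begin{equation}\label{eq: main}
\ell=\alpha_1x_1+\dots+\alpha_rx_r
\end{equation}
for vectors $x_1,\dots,x_r\in\R^{\E}$ that are both admissible and harmonic.
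If the $\alpha_k$ are algebraic, there is at most one expression
\eqref{eq: main} with admissible $x_k$.
\end{thm}

\begin{proof}
The entries of an admissible vector, multiplied by $2\pi i$, are logarithms
of algebraic numbers. So the last statement follows from
Corollary~\ref{cor: Baker}. We prove the necessity of the condition in
Steps~1 and~2, and its sufficiency in Step~3.

\begin{step}
Suppose that $\Gmet$ is arithmetic. Then $X$, $\xi$, the vertices of
$\widehat\Gamma$ and the $\alpha_k$ are defined over $\Qb$. By
Proposition~\ref{prop: cover}(3), Theorem~\ref{thm: logarithmic} applies and
gives \eqref{eq: logarithmic} on $X$. We arrange that the $f_k$ are defined
on all of $\widehat C$ and satisfy
\begin{equation}\label{eq: odd}
f_k\circ\sigma=1/f_k.
\end{equation}
If $\widehat C$ is connected, we replace $f_k$ by $f_k/(f_k\circ\sigma)$ and
$M$ by $2M$. Otherwise we scale $f_k$ to be $1$ at a vertex of $X$, and
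define it on the other component by \eqref{eq: odd}.

Two vertices $v,v'$ in $X$ are joined by a path in $\widehat\Gamma$, along
which $\xi$ is imaginary. Therefore
$$
\sum_k\alpha_k\log\left|\frac{f_k(v')}{f_k(v)}\right|
=M\operatorname{Re}\int_v^{v'}\xi=0.
$$
The numbers $|f_k(v')/f_k(v)|$ are algebraic, so they all equal $1$ by
Corollary~\ref{cor: Baker}. Together with \eqref{eq: odd} and our
normalization, this shows that $|f_k|=1$ at every vertex of
$\widehat\Gamma$.
\end{step}

\begin{step}
Put $\eta_k=(2\pi iM)^{-1}df_k/f_k$ and $x_k=x(\eta_k)$. Then
$\omega=\sum\alpha_k\eta_k$, which gives \eqref{eq: main}. Fix $k$, and
choose real numbers $\theta_h$ with $e^{-2\pi iM\theta_h}=f_k(v_h)$. Each
$e^{2\pi i\theta_h}$ is algebraic. By Proposition~\ref{prop: cover}(2) and
\eqref{eq: odd}, we have $M(\theta_h+\theta_{h^+})\in\Z$. For
$e=\{h,\bar h\}$,
$$
e^{2\pi iMx_{k,e}}=\frac{f_k(\sigma v_{\bar h})}{f_k(v_h)}
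=e^{2\pi iM(\theta_h+\theta_{\bar h})}.
$$
Thus $x_{k,e}-\theta_h-\theta_{\bar h}\in M^{-1}\Z$. In particular $x_k$ is
real, and hence harmonic. After adding an element of $M^{-1}\Z$ to
$\theta_h$ for one half of each edge, we have \eqref{eq: admissible}. So
$x_k$ is admissible.
\end{step}

\begin{step}
Conversely, suppose that the $\alpha_k$ are algebraic and that
\eqref{eq: main} holds with $x_k=x(\eta_k)$ admissible. Then
$\omega=\sum\alpha_k\eta_k$, since both sides have the same integrals over
the edges. Let $\theta_h^{(k)}$ be as in \eqref{eq: admissible} for $x_k$,
and let $M$ be a common denominator of all the sums at the corners. By
Proposition~\ref{prop: cover}(2), the formula
$$
g_k(v_h)=\exp\bigl(-2\pi iM\theta_h^{(k)}\bigr)
$$
defines a $\Qb^*$-valued function on the vertices of $\widehat\Gamma$, and
$g_k\circ\sigma=1/g_k$. For every edge of $\widehat\Gamma$ we have
$$
\exp\left(2\pi iM\int_{\hat e_h}\eta_k\right)
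=\frac{g_k(\sigma v_{\bar h})}{g_k(v_h)}.
$$
It follows that all periods of $M\eta_k$ are integers. For a vertex
$v_0\in X$, the function
$$
f_k=g_k(v_0)\exp\left(2\pi iM\int_{v_0}\eta_k\right)
$$
is therefore meromorphic on $X$, and it agrees with $g_k$ at the vertices.
These functions satisfy \eqref{eq: logarithmic}. By
Proposition~\ref{prop: rigidity}, $X$ has a model over $\Qb$ on which $\xi$
and the vertices are defined over $\Qb$.

If $\widehat C$ is disconnected, then $X=C$ and we are done. Otherwise
$\sigma$ preserves the set of vertices and poles in $X$, which has at least
three points. Only finitely many automorphisms of $X$ preserve this set, so
$\sigma$ is defined over $\Qb$. Hence so is $C=X/\sigma$, together with its
marked points.\qedhere
\end{step}
\end{proof}

When the perimeters are commensurable, the harmonic condition disappears,
and the Belyi map of \cite{MP98} has a natural replacement. Let
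$$
q_0=\frac{(d\zeta)^2}{4\pi^2\zeta(1-\zeta)}.
$$

\begin{cor}\label{cor: rational perimeters}
Suppose that all perimeters are rational. Then the following are equivalent.
\begin{enumerate}
\item $\Gmet$ is arithmetic.
\item The vector $\ell$ is admissible.
\item There are a positive integer $M$ and a holomorphic map
$\beta:C\to\PP^1$ such that $M^2q=\beta^*q_0$ and $\beta$ sends every vertex
to an algebraic point of $[0,1]$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $r=1$ and $\alpha_1=1$. Since $\ell$ is harmonic, (1) and (2) are
equivalent. Assume (1), and let $f=f_1$ be the function of Step~1. Then
$\beta=(2-f-f^{-1})/4$ descends to $C$, and
$$
\frac{(d\beta)^2}{\beta(\beta-1)}=\left(\frac{df}{f}\right)^2=M^2\varphi .
$$
At the vertices $f$ is algebraic of modulus $1$, so (3) holds. Conversely,
assume (3). A critical point of $\beta$ that does not lie over $0$, $1$ or
$\infty$ is a zero of $q$. So all critical values are algebraic, and
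$(C,\beta)$ is defined over $\Qb$. The vertices and the $P_i$ lie over
algebraic points, which gives (1).
\end{proof}

We can also say exactly for which graphs the theorem of Mulase and Penkava
has a converse.

\begin{cor}\label{cor: converse}
For a ribbon graph $\Gamma$, the following are equivalent.
\begin{enumerate}
\item A metric on $\Gamma$ with commensurable perimeters is arithmetic only
if its edge lengths are commensurable.
\item Either every vertex of $\Gamma$ has odd degree, or $\Gamma$ has a
single vertex and the two halves of each edge are an odd number of steps
apart.
\end{enumerate}
In particular, a trivalent metric ribbon graph with rational perimeters is
arithmetic if and only if all its edge lengths are rational.
\end{cor}

\begin{proof}
In both cases of (2), the alternation of the $\theta_h$ modulo $\Q$ shows
that every admissible vector is rational. So (1) follows from
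Corollary~\ref{cor: rational perimeters}.

If (2) fails, choose a vertex $V$ of even degree and a small irrational
$\epsilon$ with $e^{2\pi i\epsilon}$ algebraic. Put
$\theta_h=\frac12\pm\epsilon$ alternately around $V$, and $\theta_h=\frac12$
elsewhere. This defines an admissible metric with integer perimeters. If all
its lengths were rational, each half-edge at $V$ would be paired with a
half-edge at $V$ of the opposite sign. As $\Gamma$ is connected, this is the
second case of (2).
\end{proof}

Thus the vertices of degree $4$ in the examples of \cite{MP02,Tynan} could
not have been avoided by using only vertices of odd degree.

\begin{cor}\label{cor: transcendence}
If $\Gmet$ is arithmetic, then each edge length is either transcendental or
a rational linear combination of the perimeters.
\end{cor}

\begin{proof}
Suppose that $\ell_e$ is algebraic and lies outside the $\Q$-span of the
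$\alpha_k$. By \eqref{eq: main},
$$
\sum_k\alpha_k\cdot 2\pi i\,x_{k,e}+\ell_e\cdot(-2\pi i)=0 .
$$
This contradicts Corollary~\ref{cor: Baker}, applied to
$\alpha_1,\dots,\alpha_r,\ell_e$.
\end{proof}

\begin{ex}\label{ex: tripod}
Let $z_1,z_2,z_3$ be algebraic numbers that are not collinear. The continuum
of least capacity containing them is classically known to be a tripod. It is
the critical graph of
$$
q=-\frac{(z-z_0)\,(dz)^2}{4\pi^2(z-z_1)(z-z_2)(z-z_3)},
$$
where $z_0$ is its center, the \emph{Chebotarev point}. There is one face,
of perimeter $1$, and all vertices have odd degree. Hence $z_0$ is algebraic
if and only if the three legs have rational length, that is, rational
equilibrium measure.
\end{ex}

\begin{ex}\label{ex: golden}
Let $\Gamma$ be the planar graph with two vertices joined by four edges
$e_0,e_1,e_2,e_3$, in cyclic order. For $\frac12<\alpha<3$, give it the
lengths
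$$
\ell=x_1+\alpha x_2,\qquad x_1=(3,2,-2,2),\quad x_2=(-1,1,4,1).
$$
Let $P_j$ lie between $e_{j-1}$ and $e_j$, where $e_4=e_0$. The perimeters
are $5,5\alpha,5\alpha,5$. We claim that \emph{this graph is arithmetic if
and only if $\alpha$ is rational or $\alpha=(1+\sqrt5)/2$.}

Here $q$ is a square and $X=\PP^1$. Placing the vertices at $0$ and
$\infty$, we may write $\omega=\eta_1+\alpha\eta_2$ with
$$
\eta_1=\frac5{2\pi i}\,d\log\frac{z-P_1}{z-P_4},\qquad
\eta_2=\frac5{2\pi i}\,d\log\frac{z-P_3}{z-P_2}.
$$
The vanishing of $\omega$ at $\infty$ and at $0$ means that
\begin{equation}\label{eq: golden}
P_1-P_4=\alpha(P_2-P_3),\qquad
P_1^{-1}-P_4^{-1}=\alpha(P_2^{-1}-P_3^{-1}).
\end{equation}
Suppose that $\alpha$ is irrational and the graph is arithmetic. By
Theorem~\ref{thm: main}, $x_1$ and $x_2$ are harmonic. Comparing residues,
we find $x_k=x(\eta_k)$. Integration over $e_0$ then gives
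$P_4/P_1=e^{\pm6\pi i/5}$ and $P_3/P_2=e^{\pm2\pi i/5}$. Multiplying the two
equations \eqref{eq: golden}, we obtain
$$
\alpha=\frac{\sin(3\pi/5)}{\sin(\pi/5)}=\frac{1+\sqrt5}2 .
$$

Conversely, for this $\alpha$ the points $P_j=e^{2\pi ij/5}$ satisfy
\eqref{eq: golden}. The harmonic function $\operatorname{Re}\int_0\xi$ is
invariant under $z\mapsto1/\bar z$ and changes sign between consecutive
$P_j$. Its only critical points are $0$ and $\infty$, where it vanishes. So
its zero set consists of four arcs from $0$ to $\infty$ that separate the
$P_j$. One of them is the positive real axis, which has length $3-\alpha$.
The perimeters determine the other three lengths, and we recover $\ell$.

Since $x_1$ and $x_2$ are admissible for every $\alpha$, the harmonic
condition cannot be omitted from Theorem~\ref{thm: main}. The example also
shows that the question of \cite{MP02} needs the hypothesis of rational
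perimeters.
\end{ex}

\section{Denominators of the edge lengths}\label{sect: denominators}

From now on all vertices have degree at least $3$. Then $2g-2+n>0$, where $g$
is the genus of $C$, and $q$ is the unique Strebel differential on
$(C,P_1,\dots,P_n)$ with the given perimeters \cite[Theorem 4.2]{MP98}.

In this section the perimeters are integers, and the edge lengths are
rational with least common denominator $N$. Applying
\cite[Corollary 6.6]{MP98} to the lengths $N\ell$, we obtain a Belyi map
$\beta$, defined over $\Qb$, with
\begin{equation}\label{eq: belyi}
N^2\varphi=\frac{(d\beta)^2}{\beta(\beta-1)},\qquad
d=\deg\beta=N(a_1+\dots+a_n).
\end{equation}
It has a pole of order $Na_i$ at $P_i$ and a zero of order $m$ at each
vertex of degree $m$. At all other points over $0$ and $1$ it has
ramification degree $2$.

Fix an odd prime $p$ and an embedding $\Qb\subset\C_p$, with $|p|=1/p$. We
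call the vertices and the $P_i$ \emph{special points}. We first show that
they cannot cluster too tightly in the $p$-adic curve.

\begin{prop}\label{prop: disk}
Let $\{|z|<R\}$ be an open disk in $C^{\mathrm{an}}_{\C_p}$ that contains at
least two special points and at most one of the $P_i$. If its special points
all lie in $\{|z|\le r\}$, where $0<r<R$, then $R/r\le d^2$.
\end{prop}

\begin{proof}
We center the coordinate at $P_i$ if the disk contains such a point, and at
a vertex otherwise. Let $|\cdot|_\rho$ be the Gauss norm of radius $\rho$.
By \eqref{eq: belyi}, the function
$$
Q=\frac{(z\beta')^2}{\beta(\beta-1)}=N^2z^2\frac{\varphi}{(dz)^2}
$$
is holomorphic on the disk, and its zeros are special points. If there are
$\kappa$ of them, counted with multiplicity, then $|Q|_\rho$ is proportional
to $\rho^\kappa$ for $r\le\rho<R$. Since $|z\beta'|_\rho$ is at most
$|\beta|_\rho$ and at most $|\beta-1|_\rho$, we have $|Q|_\rho\le1$. We also
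note that $|j|\ge1/d$ for every integer $1\le j\le d$.

Suppose that the center is $P_i$. Then $\kappa\ge1$ and
$|Q|_r\ge|Q(0)|=|Na_i|^2\ge d^{-2}$. Hence $R/r\le d^2$.

Now suppose that the disk contains no $P_i$. Let $m_1,\dots,m_s$ be the
degrees of the vertices in it, where $s\ge2$. Then $\beta$ is holomorphic on
the disk, $\beta(0)=0$, and $\kappa=2+\sum(m_j-2)$. In $\{|z|\le r\}$ the
function $\beta$ has at least $\sum m_j\ge\kappa+2$ zeros. Therefore
\begin{equation}\label{eq: growth}
\rho^{-2}\,|\beta|_\rho/|Q|_\rho\quad\text{is nondecreasing for }
r\le\rho<R.
\end{equation}
Let $j$ be the number of zeros of $\beta$ in $\{|z|\le\rho\}$, so that
$1\le j\le d$. The term of degree $j$ in the power series of $\beta$ attains
$|\beta|_\rho$. Thus $|z\beta'|_\rho\ge|\beta|_\rho/d$. Since
$|\beta-1|_\rho=\max(1,|\beta|_\rho)$, we obtain
$$
d^{-2}\min(1,|\beta|_\rho)\le|Q|_\rho\le\min(1,|\beta|_\rho).
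$$
Divide $[r,R)$ into the interval where $|\beta|_\rho\le1$ and the interval
where $|\beta|_\rho>1$. On the first, $1\le|\beta|_\rho/|Q|_\rho\le d^2$, so
the ratio of its endpoints is at most $d$ by \eqref{eq: growth}. On the
second, $d^{-2}\le|Q|_\rho\le1$, and the same bound holds because
$\kappa\ge2$. Hence $R/r\le d^2$.
\end{proof}

A node with local equation $xy=c$ in a semistable model has \emph{thickness}
$-\log_p|c|$. This is the length of the corresponding edge of the skeleton.
We refer to \cite{BPR} for the relation between models and skeleta.

\begin{thm}\label{thm: denominators}
Let $(C,P_1,\dots,P_n)$ be a smooth pointed curve of genus $g$ over a number
field $K$, with $n\geq1$ and $2g-2+n>0$. Let $\mathfrak p$ be a place of $K$
over an odd prime $p$, with $[K_{\mathfrak p}:\Q_p]\le D$. Let $t$ be the
largest thickness of a node in the stable reduction of the pointed curve at
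$\mathfrak p$, and put $t=0$ if there is no node. Suppose that the Strebel
differential with integer perimeters $a_1,\dots,a_n$ has rational edge
lengths, with least common denominator $N$. Then
$$
N\le c\,\bigl(1+t+\log(a_1+\dots+a_n)\bigr)^{4g-3+n},
$$
where $c$ depends only on $g$, $n$, $p$ and $D$.
\end{thm}

\begin{proof}\setcounter{step}{0}
We choose $\Qb\subset\C_p$ so as to induce $\mathfrak p$, and write
$c_1,c_2,\dots$ for constants depending only on $g,n,p,D$. There are at most
$4g-4+2n$ vertices, so the genus of $X$ is at most $\gamma=4g-3+n$. We bound
$N$ by the order of a torsion point on the Jacobian $J$ of $X$, and then
bound that order by the lengths in a skeleton.

\begin{step}
The differential $\varphi$ is defined over $K$. Indeed, for
$\tau\in\operatorname{Gal}(\Qb/K)$, the conjugate $\beta^\tau$ is a Belyi
map on $C$ with the same polar divisor as $\beta$, and it is ramified at
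every point over $0$ and $1$. So $N^{-2}(\beta^\tau)^*q_0$ is a Strebel
differential with the same poles and perimeters as $q$. By uniqueness,
$\varphi^\tau=\varphi$.

Consequently there is an extension $F$ of $K_{\mathfrak p}$, of degree
bounded in terms of $g$ and $n$, over which $X$, $\xi$, the points of $X$
over the special points, and the $4$-torsion points of $J$ are rational.
There are only finitely many possibilities for $F$. By Raynaud's criterion
\cite[Expos\'e IX, 4.7]{SGA7}, $J$ has semistable reduction over $F$.
\end{step}

\begin{step}
Let $\Delta$ be the residue divisor of $\xi$ on $X$. The periods of $N\xi$
lie in $2\pi i\Z$, so $\Delta$ has finite order $M$ in $J(F)$. Let $f$ be
the function with divisor $M\Delta$ that equals $1$ at a chosen vertex. It
is defined over $F$. The form $df/f-M\xi$ is holomorphic with imaginary
periods, so it is zero. Thus each $e^{2\pi iM\ell_e}$ is a ratio of values
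of $f$ at vertices, and is a root of unity in $F$. If $F$ contains $w$ roots
of unity, it follows that $N$ divides $Mw$.

Let $\Phi$ be the group of geometric components of the special fiber of the
N\'eron model of $J$. The identity component has a bounded number of points
over the residue field. The kernel of reduction has a torsion-free subgroup
of bounded index, by the formal logarithm. Hence
\begin{equation}\label{eq: components}
N\le Mw\le c_1\,|\Phi|.
\end{equation}
\end{step}

\begin{step}
Let $\Sigma_0\subset\Sigma$ be the compact skeleta of the stable models of
$C$ marked by the $P_i$ and by all special points, respectively. The number
of edges of $\Sigma$ is bounded in terms of $g$ and $n$. An edge contained
in $\Sigma_0$ has length at most $t$. The complement of $\Sigma_0$ in
$C^{\mathrm{an}}$ is a disjoint union of open disks, each containing at most
one $P_i$. Any other edge of $\Sigma$ therefore corresponds to an annulus
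$\{r<|z|<R\}$ in such a disk. This annulus contains no special point, and by
stability $\{|z|\le r\}$ contains at least two. By
Proposition~\ref{prop: disk}, the edge has length at most $2\log_pd$.

The complement of the vertex set of $\Sigma$ consists of annuli without
special points and of disks with at most one. Since $p$ is odd, a function
$1+\psi$ with $|\psi|<1$ on such a piece is a square. So over each piece the
double covering has the form $y^2=z^j$, and its components are disks, or
annuli of the same or half the length. Hence the preimage $\Sigma_X$ of
$\Sigma$ is a skeleton of $X$. It has a bounded number of edges, each of
length at most $\max(t,2\log_pd)$.
\end{step}

\begin{step}
The order of $\Phi$ is the number of spanning trees in the dual graph of a
regular semistable model of $X$ over $F$ \cite[Section 9.6]{BLR}. Each edge
of that graph has length $1/e_F$, where $e_F$ is the ramification index of
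$F/\Q_p$. Thus
$$
|\Phi|=\sum_{T}\ \prod_{s\notin T}\bigl(e_F\cdot\operatorname{length}(s)\bigr),
$$
where $T$ runs over the spanning trees and $s$ over the edges. The right
side is unchanged by subdividing edges and by attaching trees, so we may
compute it on $\Sigma_X$. There it has a bounded number of terms, each with
at most $\gamma$ factors. Put $A=1+t+\log\sum a_i$. From
\eqref{eq: belyi} and \eqref{eq: components} we get
$$
N\le c_2(A+\log N)^\gamma .
$$
As $A+\log N\le A(1+\log N)$, this gives $\sqrt N\le c_3A^\gamma$, and so
$\log N\le c_4A$. Substituting back proves the theorem.\qedhere
\end{step}
\end{proof}

\begin{cor}\label{cor: finiteness}
Fix $g$, $n$, integer perimeters, an odd prime $p$, and numbers $D$ and
$t_0$. Consider the pointed curves over number fields that have a place over
$p$ of local degree at most $D$ at which $t\le t_0$, and whose Strebel graph
has only vertices of odd degree. With finitely many exceptions up to
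isomorphism over $\Qb$, the Strebel differential of such a curve has a zero
that is not a $\Qb$-rational point.
\end{cor}

\begin{proof}
If all zeros are $\Qb$-rational, the lengths are rational by
Corollary~\ref{cor: converse}, and their denominators are bounded by
Theorem~\ref{thm: denominators}. Only finitely many metric ribbon graphs of
type $(g,n)$ have given perimeters and bounded denominators.
\end{proof}

\section{Pointed curves defined over $\Qb$}\label{sect: pointed}

Suppose that the perimeters are rational, and that the edge lengths are
algebraic but not all rational. By Corollary~\ref{cor: transcendence},
$\Gmet$ is not arithmetic. The question of \cite{MP02} is whether already
$(C,P_1,\dots,P_n)$ fails to be defined over $\Qb$. To answer it, one must
rule out a transcendental Strebel differential on an algebraic pointed
curve.

So let $(C,P_1,\dots,P_n)$ be defined over $\Qb$, and let the perimeters be
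algebraic. Expand $\varphi$ in a $\Qb$-basis of
$H^0\bigl(C,K_C^{\otimes2}(2\sum P_i)\bigr)$. Let $L\subset\C$ be the
algebraic closure of the field generated by the coefficients, and let
$\delta$ be its transcendence degree. The graph is arithmetic if and only if
$\delta=0$. A derivation $\partial\ne0$ of $L$ acts on the coefficients and
gives a quadratic differential $\partial\varphi\ne0$. The function
\begin{equation}\label{eq: derivative}
\partial\varphi/\varphi
\end{equation}
is a logarithmic derivative, so it has at most simple poles at the vertices
and no other poles. It vanishes at each $P_i$, because $\partial(a_i^2)=0$.

\begin{thm}\label{thm: few vertices}
Let $\Gmet$ have algebraic perimeters and fewer vertices than faces. Then
$(C,P_1,\dots,P_n)$ is defined over $\Qb$ if and only if $\Gmet$ is
arithmetic. For rational perimeters this happens if and only if $\ell$ is
admissible, and each length is then rational or transcendental.
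\end{thm}

\begin{proof}
If $\delta>0$, then \eqref{eq: derivative} is a nonzero function with more
zeros than poles, which is impossible. The rest follows from
Corollaries~\ref{cor: rational perimeters} and~\ref{cor: transcendence}.
\end{proof}

For the remaining graphs we have only a conditional result. Let $\mathsf M$
be a Nori motive over an algebraically closed field $L\subset\C$, with
motivic Galois group $G$ over $\Q$. The tensor isomorphisms from the de Rham
to the Betti realization form a $G$-torsor $\mathcal T$ over $L$, and
integration defines a point $\iota\in\mathcal T(\C)$ \cite{HM}. The
\emph{period conjecture} in Andr\'e's form \cite[23.4.1]{Andre} asserts that
\begin{equation}\label{eq: conjecture}
\operatorname{tr.deg}_{\Q}L(\iota)\ge\dim G.
\end{equation}
Some cases of period conjectures have been announced very recently; see the
references in \cite{Recent}. We have not verified whether any of them covers
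the case below, and we use none of them.

\begin{thm}\label{thm: conditional}
Assume \eqref{eq: conjecture} for the motives $H^1(U)(1)$, where $U$ is a
smooth affine curve. If $\Gmet$ has algebraic edge lengths and
$(C,P_1,\dots,P_n)$ is defined over $\Qb$, then $\Gmet$ is arithmetic. If in
addition the perimeters are rational, then all edge lengths are rational.
\end{thm}

\begin{proof}
Let $U\subset X$ be the complement of the poles of $\xi$, and let
$\mathsf M=H^1(U)(1)$ over $L$. The coordinates of $y=\iota(\xi)$ are the
periods of $\omega$, so $y$ is real and algebraic. Let $G_y$ be its
stabilizer, and $\mathfrak g$ the complex Lie algebra of $G$. The subvariety
$$
\mathcal T_y=\{\psi\in\mathcal T:\psi(\xi)=y\}
$$
is defined over $L$, contains $\iota$, and has dimension $\dim G_y$. Hence
\eqref{eq: conjecture} gives $\dim G\le\delta+\dim G_y$, that is,
\begin{equation}\label{eq: orbit}
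\dim\mathfrak gy\le\delta .
\end{equation}

Choose $\psi\in\mathcal T_y(L)$, and let $\partial$ be a derivation of $L$.
The Gauss--Manin operator $\nabla_\partial$ acts on the de Rham realizations
of all motives over $L$. It commutes with morphisms and obeys the Leibniz
rule. Therefore $\psi\nabla_\partial\psi^{-1}-\partial$ is an $L$-linear
tensor derivation of the Betti realization, and so lies in $\mathfrak g$.
Since $\partial y=0$, we get $\psi(\nabla_\partial\xi)\in\mathfrak gy$. The
points $\iota$ and $\psi$ differ by an element of $G_y(\C)$, which preserves
$\mathfrak gy$. Thus $\iota(\nabla_\partial\xi)\in\mathfrak gy$.

Because $C$ is defined over $\Qb$ and $\xi^2=\varpi^*\varphi$, the class
$\nabla_\partial\xi$ is represented by
$$
\tfrac12\,\varpi^*(\partial\varphi/\varphi)\,\xi .
$$
This form is holomorphic on $X$. Indeed, \eqref{eq: derivative} vanishes at
the $P_i$, while $\xi$ vanishes over each vertex, and to order at least $2$
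where $\varpi$ is ramified. The form depends linearly and injectively on
$\partial$. So $\mathfrak gy$ contains a $\delta$-dimensional space of
classes of holomorphic differentials. Since $y$ is real, $\mathfrak gy$ also
contains the complex conjugate space, and the two meet only in $0$. By
\eqref{eq: orbit}, $2\delta\le\delta$. Hence $\delta=0$. The last statement
follows from Corollary~\ref{cor: transcendence}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Andre}
Y.~Andr\'e, \emph{Une introduction aux motifs}, Panoramas et Synth\`eses 17,
Soc.\ Math.\ France, 2004.

\bibitem{Baker}
A.~Baker, \emph{Transcendental number theory}, Cambridge University Press,
1975.

\bibitem{BPR}
M.~Baker, S.~Payne, and J.~Rabinoff, \emph{On the structure of
non-Archimedean analytic curves}, Contemp.\ Math.\ \textbf{605} (2013),
93--121.

\bibitem{Bertrand}
D.~Bertrand, \emph{Relative splittings of one-motives}, Contemp.\ Math.\
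\textbf{210} (1998), 3--17.

\bibitem{BLR}
S.~Bosch, W.~L\"utkebohmert, and M.~Raynaud, \emph{N\'eron models},
Springer-Verlag, 1990.

\bibitem{BK}
J.-B.~Bost and K.~K\"unnemann, \emph{Hermitian vector bundles and extension
groups on arithmetic schemes II. The arithmetic Atiyah extension},
Ast\'erisque \textbf{327} (2009), 361--424.

\bibitem{SGA7}
A.~Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique
(SGA 7 I)}, Lecture Notes in Math.\ 288, Springer-Verlag, 1972.

\bibitem{HM}
A.~Huber and S.~M\"uller-Stach, \emph{Periods and Nori motives}, Springer,
2017.

\bibitem{Recent}
\emph{Joint algebraic independence of Gamma values, prime logarithms, odd
zeta and even beta values}, preprint, arXiv:2612.21001.

\bibitem{KL}
B.~Klingler and L.~A.~Lerer, \emph{Abelian differentials and their periods:
the bi-algebraic point of view}, arXiv:2202.06031.

\bibitem{MP98}
M.~Mulase and M.~Penkava, \emph{Ribbon graphs, quadratic differentials on
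Riemann surfaces, and algebraic curves defined over $\Qb$}, Asian J.\ Math.\
\textbf{2} (1998), 875--920.

\bibitem{MP02}
M.~Mulase and M.~Penkava, \emph{Periods of Strebel differentials and
algebraic curves defined over the field of algebraic numbers}, Asian J.\
Math.\ \textbf{6} (2002), 743--748.

\bibitem{Pakovich}
F.~Pakovich, \emph{Combinatoire des arbres planaires et arithm\'etique des
courbes hyperelliptiques}, Ann.\ Inst.\ Fourier \textbf{48} (1998), 323--351.

\bibitem{Scholl}
A.~J.~Scholl, \emph{Fourier coefficients of Eisenstein series on
non-congruence subgroups}, Math.\ Proc.\ Cambridge Philos.\ Soc.\
\textbf{99} (1986), 11--17.

\bibitem{Serre}
J.-P.~Serre, \emph{Algebraic groups and class fields}, Springer-Verlag, 1988.

\bibitem{Tynan}
P.~Tynan, \emph{Explicit examples of Strebel differentials},
arXiv:0910.4752.

\bibitem{Wustholz}
G.~W\"ustholz, \emph{Algebraische Punkte auf analytischen Untergruppen
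algebraischer Gruppen}, Ann.\ of Math.\ \textbf{129} (1989), 501--517.

\bibitem{Zapponi}
L.~Zapponi, \emph{Lam\'e curves with bad reduction}, arXiv:math/0611429.

\end{thebibliography}

\end{document}
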